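# Convergence of homogeneous manifolds without the compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that convergence of Lie brackets implies infinitesimal convergence of the associated homogeneous manifolds. Given a lower bound on the Lie injectivity radii, it also implies local convergence and pointed subconvergence. We give a short direct proof that uses no curvature bound, no Riemannian injectivity radius, no Arzelà–Ascoli argument and no Cheeger–Gromov compactness theorem. The transition maps between translates of the canonical chart belong to a single finite-dimensional family, so they converge smoothly as soon as finitely many real parameters converge.

## 1. Introduction

### Setting

Fix $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathbb R^q\oplus\mathbb R^n$, with projection $\operatorname{pr}:\mathfrak g\to\mathfrak p$. Let $B_s\subset\mathfrak p$ be the open Euclidean ball of radius $s$ about $0$, and let $V=\Lambda^2\mathfrak g^*\otimes\mathfrak g$. As in [L1], $\mathcal H_{q,n}\subset V$ is the set of Lie brackets $\mu$ such that:

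- $\mathfrak k$ is a subalgebra, $\mu(\mathfrak k,\mathfrak p)\subset\mathfrak p$, and $\mathfrak k$ acts faithfully on $\mathfrak p$ by skew-symmetric maps;
- in the simply connected group $G_\mu$ with Lie algebra $(\mathfrak g,\mu)$, the connected subgroup $K_\mu$ with Lie algebra $\mathfrak k$ is closed.

The manifold $M_\mu=G_\mu/K_\mu$ is simply connected, with origin $o=eK_\mu$. The inner product of $\mathfrak p=T_oM_\mu$ extends to an invariant metric $g_\mu$. Put
$$\psi_\mu:\mathfrak p\to M_\mu,\qquad \psi_\mu(x)=\exp(x)\,o ,$$
where $\exp$ is the Lie exponential. The *Lie injectivity radius* $r_\mu\in(0,\infty]$ is the largest $s$ for which $\psi_\mu$ embeds $B_s$.

Let $M_k$ and $M$ be homogeneous Riemannian $n$-manifolds. Each of the following notions of convergence asks for open neighbourhoods $\Omega_k$ of a point of $M$ and embeddings $\phi_k:\Omega_k\to M_k$.

- *Infinitesimal:* $\sup_{\Omega_k}|\nabla^j(\phi_k^*g_k-g)|\to0$ for each $j$.
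- *Local:* $\Omega_k=\Omega$ is fixed, and $\phi_k^*g_k\to g$ smoothly on $\Omega$.
- *Pointed:* the $\Omega_k$ eventually contain each compact set, the $\phi_k$ preserve base points, and $\phi_k^*g_k\to g$ smoothly.

Here "smoothly" means that every derivative converges locally uniformly.

**Theorem** (Lauret [L1, Theorems 6.12(i) and 6.14]). *Let $\mu_k\to\lambda$ in $\mathcal H_{q,n}$, and abbreviate the subscript $\mu_k$ to $k$.*

**(a)** *$M_k$ converges infinitesimally to $M_\lambda$.*

*If also $\inf_k r_k>0$, then:*

**(b)** *$\psi_k^*g_k\to\psi_\lambda^*g_\lambda$ smoothly on a ball embedded by all these maps, and $M_k$ converges locally to $M_\lambda$;*

**(c)** *a subsequence converges in the pointed sense to a homogeneous manifold locally isometric to $M_\lambda$;*

**(d)** *if $M_\lambda$ is compact, the whole sequence converges in the pointed sense to $M_\lambda$.*

A partial converse to (a) is printed as Theorem 6.12(ii) of [L1]. It is false. Section 6 gives a counterexample and a correct replacement.

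### Previous proofs

Lauret obtains (a) and (b) by expanding $\psi_\mu^*g_\mu$ in a power series. His proof of (c), on which (d) depends, needs five further ingredients:

1. bounds on all covariant derivatives of the curvature;
2. a lower bound on the Riemannian injectivity radius;
3. the smooth Cheeger–Gromov compactness theorem [H, Theorem 2.3];
4. an Arzelà–Ascoli argument showing that the limit is homogeneous;
5. a comparison of this abstract limit with the local limit $M_\lambda$.

Pediconi extended (a) to locally homogeneous spaces by working with curvature tensors [P2]. He also proved pointed convergence for their "geometric models", using a Cheeger–Gromov-type theorem for incomplete manifolds [P1]. Böhm and Lafuente [BL, §9] developed an equivariant refinement of Cheeger–Gromov convergence. I know of no earlier proof of (c) and (d) that avoids the compactness theorem.

### What is new

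The statement is Lauret's. The contribution is a proof that needs none of items 1–5. By Lemma 1, a change of chart is determined by a bracket, a short vector and an orthogonal matrix. This replaces all the derivative estimates behind the compactness theorem. The limit is then homogeneous and locally isometric to $M_\lambda$ by construction.

Parts (a)–(c) use the differential of $\exp$, dependence of ODE solutions on parameters, an ultrafilter and cutoff functions. Part (d) also uses the classical extension theorem for local isometries, as Lauret's proof does.

Several tools are borrowed. Formula (1) below also underlies Lauret's expansion. The map $m_\mu$ is the classical local multiplication on a reductive space (cf. [K], [SS]). Ultralimits of metric spaces come from [DW]. Patching charts with cutoffs is standard in convergence theory (cf. [C], [Pe]).

## 2. The canonical chart

For $\mu\in V$ and $x,v\in\mathfrak p$, define
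$$A_\mu(x)v=\operatorname{pr}\int_0^1e^{-t\operatorname{ad}_\mu x}v\,dt,\qquad h_\mu(x)(v,v)=|A_\mu(x)v|^2 .$$
Both are analytic in $(\mu,x)$ on all of $V\times\mathfrak p$, and $A_\mu(0)=I$.

In any Lie group, $d\exp_x=(L_{\exp x})_*\int_0^1e^{-t\operatorname{ad}x}dt$ [V, Theorem 2.14.3]. For $\mu\in\mathcal H_{q,n}$, projecting this formula to $M_\mu$ gives
$$d\psi_\mu|_x=(\exp x)_*\,A_\mu(x),\qquad\text{hence}\qquad \psi_\mu^*g_\mu=h_\mu. \tag{1}$$

**Proof of (a) and (b).** Since $h_\mu(x)$ is jointly smooth, $h_k\to h_\lambda$ smoothly on $\mathfrak p$. Fix $0<\rho<r_\lambda$, and put $\phi_k=\psi_k\psi_\lambda^{-1}$ on $\Omega_k=\psi_\lambda(B_{\min(\rho,r_k)})$. In the chart $\psi_\lambda$, the tensor $\phi_k^*g_k-g_\lambda$ is a restriction of $h_k-h_\lambda$. The latter tends to zero with all derivatives on $\overline{B_\rho}$, which proves (a). For (b), also take $\rho\le\inf_k r_k$. ∎

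The group action, too, is given in this chart by a universal formula.

**Lemma 1.** *There are an open set $D\subset V\times\mathfrak p\times\mathfrak p$ containing $V\times\{0\}\times\{0\}$ and an analytic map $D\to\mathfrak p$, $(\mu,y,x)\mapsto m_\mu(y,x)$, with $m_\mu(0,0)=0$ and the following property. If $\mu\in\mathcal H_{q,n}$, $c\in G_\mu$ and $c\,o=\psi_\mu(y)$, then for some $O\in\mathrm O(n)$,*
$$c\,\psi_\mu(x)=\psi_\mu\big(m_\mu(y,Ox)\big)\qquad\text{whenever }(\mu,y,Ox)\in D.$$

*Proof.* Let $m_\mu(y,x)=\xi(1)$, where
$$\xi'=A_\mu(\xi)^{-1}\operatorname{pr}\big(e^{-\operatorname{ad}_\mu\xi}y\big),\qquad \xi(0)=x .$$
The set $D$ on which the solution exists up to time $1$ is open, and $m$ is analytic on it. For $x=y=0$ the solution is $\xi\equiv0$.

We have $\exp(ty)\exp(\xi)=\exp(\xi)\exp(te^{-\operatorname{ad}\xi}y)$. So the vector field generating the flow $\exp(ty)$ on $M_\mu$ takes the value $(\exp\xi)_*\operatorname{pr}(e^{-\operatorname{ad}\xi}y)$ at $\psi_\mu(\xi)$. By (1), $\psi_\mu(\xi(t))$ is an integral curve of this field. Hence
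$$\exp(y)\,\psi_\mu(x)=\psi_\mu(m_\mu(y,x)).$$
Finally, $c=\exp(y)\kappa$ with $\kappa\in K_\mu$, and $\kappa\,\psi_\mu(x)=\psi_\mu(Ox)$ for $O=\operatorname{Ad}(\kappa)|_{\mathfrak p}\in\mathrm O(n)$. ∎

## 3. The limit manifold

Assume that $\inf_k r_k>0$. The set $S=\{\lambda,\mu_1,\mu_2,\dots\}$ is compact. We can therefore choose $R>0$, and then $0<r\le R/8$, so that for all $\mu\in S$:

- $\psi_\mu$ embeds $B_{4R}$, and $\frac12|v|\le|A_\mu(x)v|\le2|v|$ for $x\in B_{4R}$;
- $m_\mu$ is defined on $B_{8r}\times B_r$ and maps it into $B_R$.

Write $B=B_r$, and let $d_k$ be the distance on $M_k$. By (1), $\psi_k$ changes lengths of paths in $B_{4R}$ by a factor of at most $2$. In particular, a path that starts in $\psi_k(B_R)$ and leaves $\psi_k(B_{3R})$ has length at least $R$. It follows that
$$\tfrac12|x-x'|\le d_k(\psi_k(x),\psi_k(x'))\le2|x-x'|\qquad(x,x'\in B_R). \tag{2}$$
For the same reason, $\psi_k(B_R)$ contains the open $R/2$-ball about $o$.

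**Convention.** Fix a nonprincipal ultrafilter on $\mathbb N$. A property holds for *most* $k$ if the set where it holds belongs to the ultrafilter. Such sets are infinite and closed under finite intersections, and every property either holds for most $k$ or fails for most $k$. In Sections 3 and 4, limits in $k$ are taken along the ultrafilter. Every sequence in a compact metric space then has a limit, and ordinary limits are unchanged. Smooth convergence of maps means that each point has a fixed neighbourhood on which the maps are defined for most $k$ and every derivative converges uniformly.

**The space.** On $\prod M_k$ put $d((p_k),(p'_k))=\lim d_k(p_k,p'_k)\in[0,\infty]$. Identify sequences at distance zero, and call the quotient $X$. Write $[p_k]$ for the class of a sequence and $o$ for the class of the origins. The group $\Gamma=\prod G_k$ acts transitively on $X$ and preserves $d$.

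Define $\psi:B_R\to X$ by $\psi(x)=[\psi_k(x)]$. By (2), it is a homeomorphism onto its image. If $p=[p_k]$ and $d(o,p)<R/2$, then $p_k=\psi_k(y_k)$ with $y_k\in B_R$ for most $k$. By (2), $y=\lim y_k$ satisfies
$$|y|\le2d(o,p)<R,\qquad p=\psi(y). \tag{3}$$
Thus $\psi(B_R)$ contains the open $R/2$-ball about $o$. The set $\psi(B)$ lies in that ball and is relatively open in $\psi(B_R)$, so it is open in $X$.

**The atlas.** For $a=(a_k)\in\Gamma$, consider the injective maps
$$\alpha=a\psi:B_R\to X,\qquad \alpha_k=a_k\psi_k:B_R\to M_k .$$
We take the restrictions $\alpha|_B$ as charts, each coming with its maps $\alpha_k$. Their images are open and cover $X$.

Suppose that $\alpha=a\psi$ and $\beta=b\psi$ satisfy $\alpha(B)\cap\beta(B)\ne\emptyset$. Then $c=b^{-1}a$ has $d(o,c\,o)<4r$. By (3), $c_ko=\psi_k(y_k)$ for most $k$, with $y_k\to y\in B_{8r}$. Lemma 1 provides matrices $O_k\in\mathrm O(n)$, which have a limit $O$. On $B$, put
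$$\tau_k(x)=m_{\mu_k}(y_k,O_kx),\qquad \tau(x)=m_\lambda(y,Ox).$$
These maps take values in $B_R$, and
$$\alpha_k=\beta_k\tau_k,\qquad \tau_k\to\tau\ \text{ smoothly},\qquad \alpha=\beta\tau\qquad\text{on }B. \tag{4}$$
The first assertion is Lemma 1. The second holds because $m$ is smooth and $(\mu_k,y_k,O_k)\to(\lambda,y,O)$. The third follows from the first two and (2).

Since $c_k$ is an isometry, $\tau_k^*h_k=h_k$, and hence $\tau^*h_\lambda=h_\lambda$. So the transition maps are analytic isometries of $h_\lambda$. They define an analytic structure and a Riemannian metric $g$ on $X$. Both are preserved by $\Gamma$, which permutes the charts.

Let $M$ be the connected component of $o$. It is a connected metrizable manifold. An element of $\Gamma$ that takes $o$ into $M$ preserves $M$, so **$(M,g)$ is homogeneous**, and in particular complete. Both $M$ and $M_\lambda$ contain an open copy of $(B,h_\lambda)$, so **$M$ is locally isometric to $M_\lambda$**.

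## 4. The embeddings

Let $W\subset M$ be open, and let $\phi_k:W\to M_k$ be smooth maps defined for most $k$. Call $(\phi_k)$ *good* if, for every chart $\alpha$,
$$u_k:=\alpha_k^{-1}\phi_k\,\alpha\longrightarrow\mathrm{id}\quad\text{smoothly on }B\cap\alpha^{-1}(W).$$
Near any point it suffices to check this in one chart, because by (4) a change of chart replaces $u_k$ by $\tau_ku_k\tau^{-1}$. In particular, $(\alpha_k\alpha^{-1})$ is good on $\alpha(B)$.

**Lemma 2.** *Every compact set $C\subset M$ has an open neighbourhood carrying a good sequence.*

*Proof.* We use induction on the number $N$ of chart images $U_1,\dots,U_N$ covering $C$. The case $N=1$ was just noted.

For $N>1$, identify $U_N=\alpha(B)$ with $B$. Choose a smooth $\chi:M\to[0,1]$, compactly supported in $U_N$, that equals $1$ on an open set $P\supset C\setminus(U_1\cup\dots\cup U_{N-1})$. By induction there is a good sequence $(\phi_k)$ near $C\setminus P$. Let $W$ be an open neighbourhood of $C\setminus P$ with compact closure in its domain.

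For most $k$, the map $u_k=\alpha_k^{-1}\phi_k$ is defined on a fixed neighbourhood in $U_N$ of the compact set $\overline W\cap\operatorname{supp}\chi$. Its values lie in the convex set $B_R$. Define $\tilde\phi_k$ on $P\cup W\supset C$ by
$$\tilde\phi_k(x)=\begin{cases}\alpha_k(x),&x\in P,\\ \alpha_k\big(\chi(x)\,x+(1-\chi(x))\,u_k(x)\big),&x\in W\cap\operatorname{supp}\chi,\\ \phi_k(x),&x\in W\setminus\operatorname{supp}\chi.\end{cases}$$
The middle formula agrees with the first where $\chi=1$ and with the last where $\chi=0$. It is therefore valid on a fixed open neighbourhood of $W\cap\operatorname{supp}\chi$, and $\tilde\phi_k$ is well defined and smooth. Since $u_k\to\mathrm{id}$ smoothly, each of the three formulas gives a good sequence. ∎

**Proof of (c).** Let $C\subset M$ be compact, and let $(\phi_k)$ be good near $C$. In a chart, $\phi_k^*g_k$ equals $u_k^*h_k$, which converges smoothly to $h_\lambda$. Hence $\phi_k^*g_k\to g$ uniformly on $C$ with all derivatives. In particular, for most $k$, $d\phi_k$ is invertible at every point of $C$.

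We claim that $\phi_k|_C$ is injective for most $k$. Otherwise, for most $k$ there are $p_k\ne p'_k$ in $C$ with $\phi_k(p_k)=\phi_k(p'_k)$. Let $p,p'\in C$ be their limits. In a chart at $p$, write $p=\alpha(x)$ and $p_k=\alpha(x_k)$. Then $\phi_k(p_k)=\alpha_k(u_k(x_k))$ and $u_k(x_k)\to x$, so $[\phi_k(p_k)]=p$ by (2). Likewise $[\phi_k(p'_k)]=p'$, and therefore $p=p'$. But on a fixed ball about $x$ we have $\|du_k-I\|<\frac12$ for most $k$, so $u_k$ is injective there. This contradicts $p_k\neq p_k'$.

Now exhaust $M$ by relatively compact open sets $o\in\Omega_1\subset\Omega_2\subset\cdots$. Applying the above to $C=\overline{\Omega_j}$, choose $k_1<k_2<\cdots$ and embeddings $\Phi_j:\Omega_j\to M_{k_j}$ with
$$\|\Phi_j^*g_{k_j}-g\|_{C^j(\Omega_j,\,g)}<1/j .$$
After composing $\Phi_j$ with an element of $G_{k_j}$, we also have $\Phi_j(o)=o$. Thus $M_{k_j}\to M$ in the pointed sense. ∎

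## 5. The compact case

We use the following classical fact [KN, Ch. VI, Corollary 6.4].

> **(E)** An isometry between connected open subsets of two complete, connected, simply connected analytic Riemannian manifolds extends to a global isometry.

**Proof of (d).** By (E), the universal cover of $M$ is isometric to $M_\lambda$. So $M$ is compact, and $\Omega_j=M$ for large $j$. The image of $\Phi_j$ is then open and closed, so $\Phi_j:M\to M_{k_j}$ is a diffeomorphism. Hence $M$ is simply connected, and therefore isometric to $M_\lambda$.

This argument applies to every subsequence of $(\mu_k)$. Consequently, for each $j$, all but finitely many $k$ admit a base-point-preserving diffeomorphism $\phi:M_\lambda\to M_k$ with $\|\phi^*g_k-g_\lambda\|_{C^j}<1/j$. Letting $j$ tend to infinity slowly enough with $k$ proves (d). ∎

This completes the proof of the Theorem.

## 6. Two points about the original statement

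Nothing in this section is used above.

**The printed converse.** Theorem 6.12(ii) of [L1] asserts that infinitesimal convergence $M_k\to M_\lambda$ implies $\operatorname{pr}\circ\mu_k|_{\mathfrak p\times\mathfrak p}\to\operatorname{pr}\circ\lambda|_{\mathfrak p\times\mathfrak p}$.

Take $q=0$, let $\lambda$ be the cross product on $\mathbb R^3$, and let $\mu_k=-\lambda$ for all $k$. The map $-I$ is an orthogonal isomorphism between the two brackets. So every $M_k$ is isometric to $M_\lambda$, although $\mu_k\not\to\lambda$. The metrics even agree in canonical coordinates, since $A_{-\lambda}(x)=A_\lambda(x)^T$ commutes with $A_\lambda(x)$. The need for a correction is known: the later statement [L2, Theorem 3.9], cited as an erratum in [P2], keeps only the forward implication.

The converse does hold up to isometry: *if $M_k\to M_\lambda$ infinitesimally, then $M_\nu$ is isometric to $M_\lambda$ for every accumulation point $\nu\in\mathcal H_{q,n}$ of $(\mu_k)$.*

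Indeed, by (a), a subsequence converges infinitesimally to both spaces. By homogeneity, we may assume that the two families of embeddings $\phi_k,\phi_k'$ preserve origins. The maps $(d\phi'_k)^{-1}d\phi_k$ at $o$ then subconverge to a linear isometry that matches all the tensors $\nabla^j\mathrm{Rm}$ of the two limits. Between analytic manifolds, such a map is the differential of a local isometry [KN, Ch. VI, Theorem 7.2]. Now apply (E).

**The order of quantifiers.** We read infinitesimal convergence one derivative at a time, as Lauret specifies immediately after his Definition 6.4. The display in that definition could instead be read as requiring a bound uniform in $j$. With that reading, (a) would be false.

To see this, let non-round left-invariant metrics $g_k$ on $S^3$ converge to a round metric $g$ of curvature $\kappa>2$. Suppose that $T=\phi_k^*g_k-g$ satisfies $|\nabla^jT|\le1$ for all $j$ on some open set. Since $\nabla\mathrm{Rm}=0$, the Ricci identity gives
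$$|\mathrm{Rm}(v,w)^\ell Q|\le2^\ell$$
for all $\ell$, all orthonormal $v,w$, and $Q=T$ or $Q=\nabla T$. On tensors, $\mathrm{Rm}(v,w)$ is skew-symmetric with eigenvalues in $i\kappa\mathbb Z$, so $\mathrm{Rm}(v,w)Q=0$. Thus $T$ and $\nabla T$ are rotation invariant at each point. This forces $T=fg$ and $df=0$, so $g_k$ is round, a contradiction.

## References

[BL] C. Böhm, R. A. Lafuente, *Immortal homogeneous Ricci flows*, Invent. Math. 212 (2018); arXiv:1701.00628.

[C] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. 92 (1970), 61–74.

[DW] L. van den Dries, A. J. Wilkie, *Gromov's theorem on groups of polynomial growth and elementary logic*, J. Algebra 89 (1984), 349–374.

[H] R. Hamilton, *A compactness property for solutions of the Ricci flow*, Amer. J. Math. 117 (1995), 545–572.

[K] M. Kikkawa, *On local loops in affine manifolds*, J. Sci. Hiroshima Univ. Ser. A-I 28 (1964), 199–207.

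[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

[L1] J. Lauret, *Convergence of homogeneous manifolds*, J. London Math. Soc. (2) 86 (2012), 701–727; arXiv:1105.2082.

[L2] J. Lauret, *Geometric flows and their solitons on homogeneous spaces*, arXiv:1507.08163.

[P1] F. Pediconi, *A compactness theorem for locally homogeneous spaces*, arXiv:1911.05062.

[P2] F. Pediconi, *Convergence of locally homogeneous spaces*, arXiv:1911.12627.

[Pe] P. Petersen, *Convergence theorems in Riemannian geometry*, in Comparison Geometry, MSRI Publ. 30, 1997.

[SS] A. A. Sagle, J. R. Schumi, *Multiplications on homogeneous spaces, nonassociative algebras and connections*, Pacific J. Math. 48 (1973).

[V] V. S. Varadarajan, *Lie Groups, Lie Algebras, and Their Representations*, Prentice-Hall, 1974.
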